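\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\prk}{\operatorname{prk}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On finite groups partially isospectral\\ to simple classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a finite simple classical group of dimension $n$ in characteristic~$p$, and let $G$ be a finite group all of whose element orders occur in~$L$. If, conversely, all element orders of $L$ occur in $G$ and $n\ge10$, then $G$ is known to be almost simple with socle~$L$. We show that a very small part of the converse inclusion already determines the characteristic. Namely, if the proportion of elements of $L$ whose orders occur in $G$ exceeds $c/n$, where $c$ is an absolute constant, then $G$ has a classical composition factor in characteristic~$p$. This threshold is optimal up to the value of~$c$. If the proportion is bounded away from zero and $n$ is large, then $G$ has a classical composition factor of dimension $(1-o(1))n$ over the same field as~$L$.
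\end{abstract}

\section*{Introduction}

For a finite group $G$, let $\omega(G)$ denote its \emph{spectrum}, that is, the set of orders of its elements. Two groups with equal spectra are called \emph{isospectral}. The description of groups isospectral to simple groups has recently been completed, and for classical groups it contains the following statement.

\begin{theoremA}
If $L$ is a finite simple classical group of dimension at least $10$, then every finite group isospectral to $L$ is almost simple with socle~$L$.
\end{theoremA}

The most difficult step is to show that the spectrum determines the characteristic of the nonabelian composition factor. Vasil$'$ev \cite[Theorem~3]{Vas} did this in large dimensions, which led to Theorem~A in those dimensions \cite{GV}. Staroletov \cite{Sta} lowered the bound, and the last cases were settled by Grechkoseeva, Staroletov and Vasil$'$ev \cite{GSV}, where the history of the problem can be found.

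These proofs start from the equality of the prime graphs, and they rely on particular element orders which are rare in~$L$. We ask how much of $\omega(L)$ is really needed if one is not allowed to choose the orders. Suppose only that $\omega(G)\subseteq\omega(L)$, and put
$$P(G,L)=\frac{|\{x\in L\mid |x|\in\omega(G)\}|}{|L|}.$$
Then $G$ is isospectral to $L$ precisely when $P(G,L)=1$. As in \cite{Vas}, $\prk(L)$ is the dimension of $L$ if $L$ is linear or unitary, and the Lie rank of $L$ otherwise. We divide the classical groups into three \emph{families}: linear, unitary, and symplectic or orthogonal. It turns out that any positive proportion of elements determines the family, the field and, asymptotically, the dimension.

\begin{theorem}\label{t:close}
For every $\varepsilon>0$ there is $n_0$ with the following property. Let $L$ be a simple classical group over a field of order $q$ with $n=\prk(L)\ge n_0$, and let $G$ be a finite group with $\omega(G)\subseteq\omega(L)$ and $P(G,L)\ge\varepsilon$. Then $G$ has a composition factor $S$ which is a classical group over the field of order~$q$, lies in the same family as $L$, and satisfies $\prk(S)\ge(1-\varepsilon)n$.
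\end{theorem}

One cannot conclude that $S\simeq L$, since $P(G,L)\ge1/2$ for the stabilizer $G$ of a one-dimensional subspace in $L=L_n(q)$. Our main result gives the exact order of magnitude of the proportion that determines the characteristic.

\begin{theorem}\label{t:main}
There is an absolute constant $c$ with the following property. Let $L$ be a simple classical group in characteristic $p$ with $n=\prk(L)$, and let $G$ be a finite group with $\omega(G)\subseteq\omega(L)$. If $P(G,L)>c/n$, then $G$ has a composition factor which is a classical group in characteristic~$p$. More precisely,
$$P(G,L)\le\frac{c\,(m+1)}{n},$$
where $m$ is the largest value of $\prk(S)$ over such composition factors $S$, and $m=0$ if there are none.
\end{theorem}

The threshold is optimal up to the constant: for large $n$ there is always a cyclic subgroup $G$ of $L$ with $P(G,L)\ge1/(8n)$. Moreover, the inclusion $\omega(G)\subseteq\omega(L)$ cannot be weakened to the requirement that almost all elements of $G$ have orders in $\omega(L)$. Both examples are given in Section~\ref{s:main}.

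A group isospectral to $L$ of large dimension has only one nonabelian composition factor \cite[Proposition~1]{Vas}. So for large $n$ the main theorem of \cite{Vas} is the case $P(G,L)=1$ of Theorem~\ref{t:main}. We do not compute $c$ or $n_0$, and our results say nothing in small dimensions. They are, however, uniform in~$q$.

If $G$ is a subgroup of $L$, then $P(G,L)$ is at least the proportion of elements lying in conjugates of~$G$. Thus Theorem~\ref{t:close} can be viewed as a version for abstract groups of the theorem of \L uczak and Pyber \cite{LP} and of its analogues for classical groups due to Shalev \cite{Sha} and Fulman and Guralnick \cite{FG}. Among \emph{simple} groups, recognition from the orders of random elements was studied by Babai, Kantor, P\'alfy and Seress \cite{BKPS} and by Kantor and Seress \cite{KS}.

A word on the proof. As in \cite{Vas}, we locate primitive prime divisors in the composition factors of $G$. The coclique arguments are replaced by a matching argument based on a theorem of Zhang \cite{Zh}. Different characteristics are then separated by a uniform bound on the number of large common divisors of $p^i-1$ and $v^j-1$. This bound is modelled on the work of Bugeaud, Corvaja and Zannier \cite{BCZ,CZ} and uses a theorem of R\'emond \cite{Rem}. The classification of finite simple groups is used throughout.

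\section{Preliminaries: arithmetic of common divisors}

The constants $c_0,c_1,\ldots$ are positive and absolute. Implied constants never depend on $q$ or on the groups involved, and $n$ is always assumed to be sufficiently large. We write $(a,b)$ for the greatest common divisor, $\varphi$ for the Euler function, and $\Phi_i$ for the $i$th cyclotomic polynomial.

For an odd prime $r$ not dividing $q$, let $e(r,q)$ be the order of $q$ modulo~$r$. For $i\ge3$, let $k_i(q)$ be the largest divisor of $q^i-1$ all of whose prime divisors $r$ satisfy $e(r,q)=i$. It is well known (cf.\ \cite[Section~1]{Vas}) that
\begin{equation}\label{eq:ki}
k_i(q)\ge\Phi_i(q)/i\ge q^{\varphi(i)}/(4i),\qquad i/\varphi(i)=O(\log\log i).
\end{equation}

The next lemma is the case of plane curves of R\'emond's quantitative Mordell--Lang theorem for tori; see also \cite{Pon}.

\begin{lemma}[\cite{Rem}]\label{l:remond}
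There is an absolute constant $c'$ such that an irreducible algebraic curve of degree $d$ in $(\overline{\mathbb Q}^{\,*})^2$ which is not a translate of a subtorus contains at most $(2d)^{c'}$ points of any given subgroup of rank~$2$.
\end{lemma}

\begin{lemma}\label{l:gcd}
Let $p\ne v$ be primes, $k\ge2$ and $Q>1$. Let $d_1,\ldots,d_t$ be pairwise coprime integers with $d_s\ge Q^{1/k}$. Suppose that each $d_s$ divides $x_s-1$ and $y_s-1$, where $x_s$ is a power of $p$, $y_s$ is a power of $v$, and $1<x_s,y_s\le Q$. Then $t\le k^{c_1}$.
\end{lemma}

\begin{proof}
By coprimality, any value is taken by at most $k$ of the $x_s$ or of the~$y_s$. Losing a factor $2k$ in $t$, we may assume that the $x_s$ are distinct and the $y_s$ are distinct. Put $D=\lceil4k\rceil$. If $Q<(D^2)!$, then $t\le\log_2Q\le D^4$, so let $Q\ge(D^2)!$. Losing a further factor $D^4$, we may assume that
$$X\le x_s\le XQ^{1/D^2},\qquad Y\le y_s\le YQ^{1/D^2},$$
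where $X=\min x_s$ and $Y=\min y_s$.

To a point $(x,y)$ assign the row $(x^ay^b)_{0\le a,b<D}$. Let $\Delta$ be the determinant formed by the row of $(1,1)$ and the rows of any $D^2-1$ of the points $(x_s,y_s)$. Subtracting the first row from the others, we see that $\Delta$ is divisible by the product of the corresponding $d_s$, which is coprime to~$pv$. Put $\sigma=D^2(D-1)/2$. Every term in the expansion of $\Delta$ is divisible by $(XY)^{\sigma-D}$ and has absolute value at most $(XY)^\sigma Q^{D-1}$. If $\Delta\neq0$, it follows that
$$Q^{(D^2-1)/k}\le(D^2)!\,(XY)^DQ^{D-1}\le Q^{3D},$$
contrary to the choice of~$D$.

Hence the rows span a proper subspace, and all the points $(x_s,y_s)$ lie on a curve of degree less than~$2D$. A translate of a one-dimensional subtorus contains at most one of them, because $p$ and $v$ are multiplicatively independent. To each of the other components we apply Lemma~\ref{l:remond} with the subgroup generated by $(p,1)$ and $(1,v)$.
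\end{proof}

\begin{lemma}\label{l:mass}
There is $c_0\le1$ such that, for every positive integer $a\le n$, the sum of $\varphi(a/d)$ over the divisors $d\le\sqrt{\log n}$ of $a$ is at least $c_0a$.
\end{lemma}

\begin{proof}
The sum counts the residues $x$ modulo $a$ with $(x,a)\le z^4$, where $z=(\log n)^{1/8}$. Write $a=a_1a_2$, where the prime divisors of $a_1$ are at most $z$ and those of $a_2$ exceed~$z$. For random $x$, the mean of $\log(x,a_1)$ is at most $\sum_{r\le z}\log r/(r-1)\le2\log z$, the sum being over primes. So $(x,a_1)\le z^4$ with probability at least $1/2$. Independently of this, $(x,a_2)=1$ with probability at least
$$(1-1/\log n)^{\log n}\prod_{z<r\le\log n}(1-1/r),$$
which is bounded away from zero by Mertens' theorem.
\end{proof}

\section{Preliminaries: maximal tori and random elements}

Let $X$ be a simple classical group over a field of order~$u$. A \emph{block} of $X$ is a pair $\beta=(a,\tau)$, where $a$ is a positive integer and $\tau=\pm1$. We require $\tau=1$ if $X$ is linear, and $\tau=(-1)^a$ if $X$ is unitary. We call $a$ the \emph{length}, $\tau$ the \emph{sign}, and $u^a-\tau$ the \emph{order} of~$\beta$. Collections of blocks may contain repetitions.

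\begin{lemma}\label{l:tori}
Let $X$ have characteristic $v$, and let $m=\prk(X)\ge4$.

\emph{(i)} The $v'$-part of any element order of $X$ divides the least common multiple of the orders of some blocks of total length~$m$.

\emph{(ii)} For any blocks of total length at most $m-2$, the odd part of the least common multiple of their orders lies in $\omega(X)$.

\emph{(iii)} There are at most $2m+1$ numbers in $\omega(X)$ whose product is divisible by every prime divisor of $|X|$.

\emph{(iv)} $u^{m-5}\le\max\omega(X)\le u^{m+1}$.
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the description of maximal tori \cite{BG}. For (iii), see \cite[Lemma~2.13]{Vas} and the remark after it. The lower bound in (iv) follows from (ii) applied to one block of odd length $m-2$ or $m-3$. For the upper bound, see the proof of \cite[Lemma~2.14(iii)]{Vas}.
\end{proof}

From now on $L$ is a simple classical group over a field of order $q$ and characteristic $p$, $n=\prk(L)$, and $k_i=k_i(q)$. The \emph{index} of an odd prime $r\ne p$ is $e(r,q)$. For an integer $d$, let $I(d)$ be the set of indices of its odd prime divisors other than~$p$. The \emph{mass} of a set $J$ of indices is $\mu(J)=\sum_{i\in J}\varphi(i)$.

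We say that a block $\beta=(a,\tau)$ of $L$ \emph{contains} $i$ if $\Phi_i(x)$ divides $x^a-\tau$, and write $I(\beta)$ for the set of such~$i$. All these $i$ divide $2a$, and $\mu(I(\beta))=a$. An odd prime $r\neq p$ divides $q^a-\tau$ if and only if its index lies in $I(\beta)$. The largest element of $I(\beta)$, which is $a$ or $2a$, is the \emph{top index} of~$\beta$.

Some elements of $I(\beta)$ will be called the \emph{pieces} of $\beta$. They are given \emph{weights} with sum~$a$.
\begin{itemize}
\item If $L$ is symplectic or orthogonal, $\tau=1$, and $a=2^ea_0$ with $a_0$ odd, then the pieces are $a_0,2a_0,4a_0,\ldots,2^ea_0$, with weights $a_0,a_0,2a_0,\ldots,2^{e-1}a_0$.
\item Otherwise there is one piece, of weight~$a$. It is $a/2$ if $L$ is unitary and $a\equiv2\pmod4$, and it is the top index in all other cases.
\end{itemize}

\begin{lemma}\label{l:indices}
\emph{(i)} If $d\in\omega(L)$, then $I(d)$ is covered by the sets $I(\gamma)$ for some blocks $\gamma$ of total length~$n$. In particular, $\mu(I(d))\le n$, and for every $K\ge1$ at most $2K$ elements of $I(d)$ exceed $n/K$.

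\emph{(ii)} If a block $\gamma$ of $L$ contains some pieces of $\beta$, then the length of $\gamma$ is at least their total weight.

\emph{(iii)} The pieces of $\beta$ not exceeding $y$ have total weight at most~$2y$.
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{l:tori}(i), since $2b$ has at most $2bK/n$ divisors greater than $n/K$. Parts (ii) and (iii) are immediate when $\beta$ has one piece. In the remaining case, each piece equals the sum of the weights of the pieces not exceeding it. This gives (iii), and also (ii) when $\gamma$ has sign~$1$. A block of sign $-1$ contains at most one piece. That piece is even, and the length of the block is at least half of it.
\end{proof}

Let $\widehat L$ be the special linear, special unitary, symplectic or (connected) special orthogonal group corresponding to~$L$. Its derived subgroup has index at most $2$ and is a central extension of~$L$. Choose a uniformly random element $w$ of the Weyl group, and then a uniformly random element $\xi$ of the corresponding maximal torus $T_w$ of~$\widehat L$. Up to conjugacy, $\xi$ is distributed as the semisimple part of a uniformly random element of $\widehat L$ \cite{Leh,NP}.

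We regard $w$ as a collection of blocks. Their lengths are the cycle lengths of a uniformly random permutation of degree~$n$. In the symplectic and orthogonal cases the signs are independent and uniform, except that their product is prescribed for orthogonal groups of even dimension. This restriction at most doubles any probability, so we may ignore it in upper estimates. The torus $T_w$ lies in the direct product of cyclic groups whose orders are the orders of the blocks, and its projection to each factor has index at most $q+1$.

Let $d(\xi)$ be the order of $\xi$ modulo $Z(\widehat L)$. By the above,
\begin{equation}\label{eq:model}
P(G,L)\le2\Pr\bigl(d(\xi)\in\omega(G)\bigr).
\end{equation}
We say that an integer $d$ \emph{fills} the block $(a,\tau)$ if $(d,q^a-\tau)\ge(q^a-\tau)q^{-n^{2/3}}$. In this case
\begin{equation}\label{eq:fill}
(d,D)\ge Dq^{-n^{2/3}}\quad\text{for every divisor $D$ of $q^a-\tau$}.
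\end{equation}

\begin{lemma}\label{l:full}
With probability $1-O(n^{-2})$, the number $d(\xi)$ fills all blocks of~$w$.
\end{lemma}

\begin{proof}
Let $j$ be the index of the subgroup generated by a random element of a cyclic group of order $M\le q^n+1$. The mean of $\sqrt j$ is at most
$$\sum_{d\mid M}d^{-1/2}\le\prod_{r\mid M}(1-r^{-1/2})^{-1}\le\exp\bigl(4\sqrt{\log_2M}\bigr),$$
the product being over primes. Hence $\Pr(j>q^{n^{0.6}})=O(n^{-3})$. It remains to note that $w$ has at most $n$ blocks and $(q+1)|Z(\widehat L)|\,q^{n^{0.6}}\le q^{n^{2/3}}$.
\end{proof}

Recall that in a random permutation of degree $n$, the expected number of ordered $k$-tuples of distinct cycles of lengths $a_1,\ldots,a_k$ is $1/(a_1\cdots a_k)$ if $\sum a_i\le n$. Given such a tuple, the permutation of the remaining points is uniform. We need two standard consequences of this.

First, let $f\ge0$ be a function on blocks, and suppose that the signs, if random, are independent. Then
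\begin{equation}\label{eq:var}
\operatorname{Var}\sum_{\beta\in w}f(\beta)\le\mathbb E\sum_{\beta\in w}f(\beta)^2.
\end{equation}
Second, let $\Sigma$ be the total length of the blocks of length at most~$y$. Comparison with independent Poisson variables gives
\begin{equation}\label{eq:tail}
\mathbb E\exp(\Sigma/y)\le\exp\Bigl(\sum_{a\le y}\frac{\exp(a/y)-1}{a}\Bigr)\le\exp2.
\end{equation}

The next lemma adapts an idea of \L uczak and Pyber \cite{LP}. It is needed only for Theorem~\ref{t:close}.

\begin{lemma}\label{l:sums}
Let $\eta,\varepsilon>0$. Let $K$ be large in terms of $\eta$ and $\varepsilon$, let $n$ be large in terms of $K$, and let $\eta n/2\le x\le(1-\eta)n$. Then the probability that some collection of pieces of $w$, all greater than $n/K$, has total weight within $nK^{-0.99}$ of $x$ is less than~$\varepsilon$.
\end{lemma}

\begin{proof}
Only blocks of length $a>n/(2K)$ contribute. Such a block contributes $\theta a$, where $\theta\in\{0,1\}$ if it has one piece, and otherwise $\theta\in2^{-e}\mathbb Z\cap[0,1]$, with $2^e$ the $2$-part of~$a$. Let $\psi$ be the number of possible values of~$\theta$. We have
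$$\tfrac12\log2+\tfrac12\sum_{e\ge0}2^{-e-1}\log(2^e+1)<0.94.$$
So the sum of $\log\psi$ over these blocks has mean at most $0.94\log K$, and by \eqref{eq:var} its variance is $O(\log K)$.

Put $\gamma=0.005$, and call a block \emph{big} if its length exceeds $nK^{-\gamma}$. By the inequalities of Chebyshev and Markov, the following hold with probability tending to $1$ as $K$ grows:
\begin{itemize}
\item $\prod\psi\le K^{0.95}$;
\item the blocks that are not big have total length less than $\eta n/4$;
\item some big block has odd length, and every big block has $2^e\le K^\gamma$.
\end{itemize}
Assume that they hold and that the required collection exists. If all big blocks had the same $\theta$, it would be $0$ or $1$, and the total weight would be within $\eta n/4$ of $0$ or~$n$. Hence two big blocks, of lengths $a$ and $a'$, have coefficients $\theta\ne\theta'$.

We estimate the expected number of such pairs. Fix $a+a'$ and all the other blocks. Those blocks can contribute at most $K^{0.95}$ different values, and there are $O(K^{2\gamma})$ possible pairs $(\theta,\theta')$. Since $|\theta-\theta'|\ge K^{-\gamma}$, each choice leaves $O(nK^{\gamma-0.99})$ values of~$a$. Finally, $1/(aa')\le K^{2\gamma}/n^2$, and $a+a'$ takes at most $n$ values. So the expected number is $O(K^{5\gamma-0.04})$, which tends to zero.
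\end{proof}

\section{Preliminaries: chief factors}

\begin{lemma}\label{l:matching}
Suppose that distinct primes $r_1,\ldots,r_t$ divide the orders of $t$ different factors of a chief series of a finite group $X$, one prime for each factor. If no element order of $X$ is divisible by more than $\sigma$ of these primes, then $t\le\sigma(\sigma+3)/2$.
\end{lemma}

\begin{proof}
We claim that $X$ has a soluble subgroup of order divisible by $r_1\cdots r_t$. Let $M$ be the lowest nontrivial term of the series. By induction, $X/M$ has a soluble subgroup $U/M$ that accounts for the primes assigned to the other factors. Let $R$ be a Sylow subgroup of $M$ for the prime assigned to $M$, and let $R=1$ if there is no such prime. By the Frattini argument, $U=MN_U(R)$. A minimal subgroup $U_0$ of $N_U(R)$ with $U=MU_0$ is soluble, and $U_0R$ is as claimed.

By Zhang's theorem \cite{Zh}, if every element order of a soluble group has at most $\sigma$ distinct prime divisors, then the order of the group has at most $\sigma(\sigma+3)/2$. Apply this to a Hall $\{r_1,\ldots,r_t\}$-subgroup of $U_0R$.
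\end{proof}

Put $F(N)=(4N)^{2^{N+1}}$.

\begin{lemma}\label{l:huge}
Let $r_1,\ldots,r_N$ be distinct odd primes. Suppose that each of them divides the order of some chief factor of $X$ which is a direct product of at least $F(N)$ simple groups, abelian or not. Then $r_1\cdots r_N\in\omega(X)$.
\end{lemma}

\begin{proof}
Put $f_N=1$ and $f_{j-1}=(4Nf_j)^2$, so that $f_0\le F(N)$. Assign to each prime a suitable factor of a fixed chief series, and number the primes from the top of the series downwards. Let $V=Y/Z$ be the factor assigned to $r_{j+1},\ldots,r_{j'}$, and put $f=f_{j+1}$. We show by induction that $X/Z$ has a section which is a direct product of $f$ cyclic groups of order $r_1\cdots r_{j'}$.

By the inductive hypothesis, $X/Y$ has such a section with $f_j$ factors of order $r_1\cdots r_j$. A minimal subgroup mapping onto it is nilpotent. By Thompson's lemma \cite[III.12.3]{Hup}, an $r$-group of odd order that needs at least $f_j$ generators has an elementary abelian subgroup of rank at least $\sqrt{f_j}$. So $X/Y$ has an abelian subgroup $E$ whose Sylow subgroups are elementary abelian of rank $4Nf$, one for each of $r_1,\ldots,r_j$. If $j=0$, then $E=1$.

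Let $V$ be abelian. Then $E$ lifts to $X/Z$ and is diagonalizable on $V$ over the algebraic closure. Let $E_0$ be the subgroup fixing $f$ chosen linearly independent eigenvectors. Both $C_V(E_0)$ and the Sylow subgroups of $E_0$ have rank at least~$f$, as required.

Let $V$ be nonabelian. Passing at most $Nf$ times to a subgroup of prime index, we may assume that $E$ has at least $Nf$ orbits on the simple factors of~$V$. Choose factors $T_1,\ldots,T_{Nf}$ in distinct orbits. For odd $r$, the $r$-rank of $\Out T_k$ is at most~$2$. So, lowering the ranks of $E$ by at most $2Nf$ more, we may assume that the stabilizer of each $T_k$ has trivial image in $\Out T_k$. The ranks are still at least~$f$.

Choose elements $z_k\in T_k$ of prime order, using each of $r_{j+1},\ldots,r_{j'}$ at least $f$ times and no other primes. Let $\widetilde E$ be the preimage of $E$ in $X/Z$. Let $z_k^*$ be a product of $\widetilde E$-conjugates of $z_k$, one from each simple factor in the orbit of~$T_k$. The $V$-class of $z=\prod z_k^*$ is $\widetilde E$-invariant, so $C_{\widetilde E}(z)$ maps onto~$E$. All the $z_k^*$ are central in $C_{\widetilde E}(z)$. Together with a minimal subgroup of $C_{\widetilde E}(z)$ mapping onto $E$, they give the required section.
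\end{proof}

\begin{lemma}\label{l:split}
Let $C\le H$ be normal subgroups of a finite group $G$, and let $H/C=S_1\times\cdots\times S_l$. Suppose that each $S_j$ is a simple classical group over a field of order $u_j$, with $m_j=\prk(S_j)\ge20$ and $u_j^{m_j}\ge U$. Then $G$ has a normal subgroup $A\le C$ such that

\emph{(i)} $H/A\simeq C/A\times H/C$;

\emph{(ii)} if $r_1,\ldots,r_N$ are distinct prime divisors of $|A|$ that divide no $u_j(u_j^2-1)$, and $F(N)\le U^{1/4}$, then $r_1\cdots r_N\in\omega(G)$.
\end{lemma}

\begin{proof}
Let $X$ be minimal among the normal subgroups of $G$ with $XC=H$, and put $A=X\cap C$. Then (i) holds. As $X/A$ is perfect, the intersection of two normal supplements to $A$ in $X$ is again a supplement. So, by minimality, every maximal normal subgroup of $X$ contains~$A$. In particular, $X$ is perfect, and each of its nontrivial quotients maps onto some~$S_j$.

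We claim that a nontrivial representation of $X$, in characteristic zero or in a characteristic dividing no $u_j$, has degree $D\ge U^{1/4}$. By the Feit--Tits theorem \cite{FT,KL}, some $S_j$ either has a nontrivial projective representation of degree at most $D$ in the same characteristic, or embeds in $Sp_{2k}(2)$ with $2^k\le D$. In the first case $D\ge u_j^{m_j/2}$ by the Landazuri--Seitz bounds \cite{LS}. In the second, $D^2>\max\omega(S_j)\ge u_j^{m_j/2}$.

Let $r$ be one of the primes in (ii); it is odd. In a chief series of $X$ through $A$, let $V$ be the highest factor below $A$ of order divisible by~$r$. Suppose that $V$ is central. By the Schur--Zassenhaus theorem, $X$ has a quotient which is a perfect central extension of $X/A$ by~$V$. This is impossible, since the prime divisors of the order of the Schur multiplier of $S_j$ divide $u_j^2-1$.

So if $V$ is abelian, its rank is at least $U^{1/4}$ by the claim. If $V$ is nonabelian simple, then $X/C_X(V)\simeq V$ by the Schreier conjecture. Then $C_X(V)$ is a maximal normal subgroup not containing $A$, which is impossible. In the remaining case $X$ permutes the simple factors of $V$ nontrivially, and by the claim there are at least $U^{1/4}$ of them. Now apply Lemma~\ref{l:huge}.
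\end{proof}

\section{Proof: restrictions on composition factors}

For the rest of the paper, $G$ is a finite group with $\omega(G)\subseteq\omega(L)$, and $m$ is as in Theorem~\ref{t:main}. In this section we fix a number $K$ with $2\le K\le n^{1/20}$, and call an index \emph{large} if it exceeds $n/K$. A group $X$ \emph{meets} the indices lying in $I(|X|)$. By Lemma~\ref{l:indices}(i),
\begin{equation}\label{eq:few}
\text{a cyclic section of $G$ meets at most $2K$ large indices.}
\end{equation}
We will often use the fact that the order of an element is a product of element orders of the factors of any subnormal series, one for each factor.

\begin{prop}\label{p:structure}
There are a set $E$ of at most $K^{14}$ large indices, and nonabelian factors of a chief series of $G$ whose simple direct factors are $S_1,\ldots,S_l$, where $l\le K^{14}$, with the following properties. Call a prime \emph{regular} if its index is large and is not in~$E$.

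\emph{(i)} A regular prime divides the order of no composition factor other than $S_1,\ldots,S_l$.

\emph{(ii)} Each $S_j$ is alternating of degree $m_j$ or classical with $\prk(S_j)=m_j$, where $m_j\ge10K$.

\emph{(iii)} If $S_j$ is alternating and $d\in\omega(S_j)$ has only regular prime divisors, then $\log d=O(K\log(n\log q))$.

\emph{(iv)} If $S_j$ is classical over a field of order $u_j$, then $u_j^{m_j}\le q^{2n}$. A regular prime divides neither $u_j$ nor the order of a block of $S_j$ of length at most $m_j/(10K)$.

\emph{(v)} Let $C$ be the intersection of the centralizers in $G$ of some of these chief factors. Then $G/C$ has a normal subgroup $H/C$ isomorphic to their direct product, and $|G:H|\le l!\prod|\Out S_j|$, the product being over the $S_j$ involved.
\end{prop}

\begin{proof}
Form a bipartite graph by joining each factor of a chief series to the large indices it meets. By \eqref{eq:few} and Lemma~\ref{l:matching}, a matching in this graph has at most $K(2K+3)$ edges. By K\"onig's theorem, there is a vertex cover of at most this size. Put the indices of the cover into~$E$. If a chief factor in the cover meets at most $200K^2$ large indices, add these to $E$ and discard the factor.

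The remaining chief factors of the cover are nonabelian, and by \eqref{eq:few} each of them has at most $2K$ simple factors. These simple factors are $S_1,\ldots,S_l$. Then (i) holds, and $l\le2K^2(2K+3)\le K^{14}$.

Each $S_j$ meets more than $200K^2$ large indices. So it is not sporadic, the Tits group, or alternating of degree less than $10K$. An exceptional group, or a classical group with $\prk<4$, has at most $112$ classes of maximal tori, and so meets at most $226K$ large indices. By Lemma~\ref{l:tori}(iii), a classical $S_j$ meets at most $2K(2m_j+1)$ large indices. This proves (ii).

Call a prime \emph{small} for $S_j$ if it is at most $m_j/(10K)$ in the alternating case, or divides the order of a block of length at most $m_j/(10K)$ in the classical case. The product of any set of at most $3K$ odd small primes lies in $\omega(S_j)$. So the small primes have at most $2K$ large indices. Add these to $E$, together with the index of the characteristic of $S_j$ if that index is defined and large. Each vertex of the cover has now contributed at most $200K^2$ indices, whence $|E|\le K^{14}$.

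The element orders of $G$ do not exceed $q^{n+1}$. If $S_j$ is classical, then $u_j^{m_j-5}\le q^{n+1}$, and (iv) follows. If $S_j$ is alternating, then $m_j=O((n\log q)^2)$ by Landau's estimate for the largest order of a permutation. Fewer than $10K$ cycles of a permutation in $S_j$ have length divisible by a regular prime. So $d\le m_j^{10K}$ in (iii).

Finally, $G/C$ embeds in the direct product of the automorphism groups of the chosen chief factors. Let $H/C$ be its intersection with the product of their inner automorphism groups. The bound on $|G:H|$ is clear. The nonabelian composition factors of $G/H$ are sections of a symmetric group of degree at most $2K$, whereas each $|S_j|$ has a prime divisor greater than $n/K>2K$. All the chosen $S_j$ occur, with their multiplicities, in $G/C$. Hence they occur in $H/C$, which is therefore the whole product.
\end{proof}

\begin{prop}\label{p:cross}
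There is a set $E'\supseteq E$ of at most $(K\log n)^{c_2}$ indices such that, for every large index $i\le2n$ outside $E'$ and all $d_j\in\omega(S_j)$,
$$\prod_j(d_j,k_i)\le q^{n/(K\log n)},$$
where $j$ runs over those $S_j$ that are not classical groups in characteristic~$p$.
\end{prop}

\begin{proof}
Put $\Theta=q^{n/(K^{15}\log n)}$. It suffices to bound, for each such $j$, the number of large indices $i\le2n$ outside $E$ with $(d,k_i)>\Theta$ for some $d\in\omega(S_j)$. If $S_j$ is alternating, there are none, by Proposition~\ref{p:structure}(iii) and the inequality $K\le n^{1/20}$.

Let $S_j$ be classical. By Lemma~\ref{l:tori}(i) and Proposition~\ref{p:structure}(iv), the number $(d,k_i)$ divides the product of the orders of fewer than $10K$ blocks of length at most~$m_j$. So some divisor of $k_i$ exceeding $\Theta^{1/(10K)}$ divides $u_j^{2b}-1$ with $b\le m_j$. For different $i$ these divisors are coprime. Apply Lemma~\ref{l:gcd} with $Q=q^{4n}$ and $k=40K^{16}\log n$.
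\end{proof}

A block of $L$ is \emph{covered} if it is filled by some element order of~$G$.

\begin{prop}\label{p:count}
At most $2(K\log n)^{c_2}+4K^{15}(2m+1)$ blocks of length in $(n/K,n]$ are covered.
\end{prop}

\begin{proof}
Suppose that $|g|$ fills such a block, and let $i$ be its top index. By \eqref{eq:ki} and \eqref{eq:fill}, we have $(|g|,k_i)>q^{n/(K\log n)}$. So either $i\in E'$, or $i$ is met by some $S_j$ that is classical in characteristic~$p$. Each such $S_j$ meets at most $2K(2m+1)$ large indices, and at most two blocks have a given top index.
\end{proof}

\section{Proof: blocks of almost full length}

The logarithm in Proposition~\ref{p:count} appears because $k_i$ can be an arbitrarily small power of~$q^i$. To obtain the optimal bound, we must remove it for the longest blocks. This requires control of the non-primitive divisors as well. Put $\delta=c_0/10$.

\begin{prop}\label{p:top}
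The number of covered blocks of length in $((1-\delta)n,n]$ is $O(m+1)$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{p:structure} with $K=1/\delta$, and put $l_0=K^{14}$ and $M=16l_0K$. Add to $E$ all large indices met by those classical $S_j$ that have characteristic $p$ or satisfy $m_j<M$. Now $|E|=O(m+1)$, and we understand regularity with respect to this new set.

Among the other classical $S_j$, keep those with $u_j^{m_j}\ge q^{\sqrt n}$, and rename them $S_1,\ldots,S_l$. Take the corresponding subgroups $C$ and $H$ from Proposition~\ref{p:structure}(v), and the subgroup $A$ from Lemma~\ref{l:split}. Since $|\Out S_j|=O(m_j\log u_j)$, we have $|G:H|=q^{o(n)}$.

For $g\in G$, let $x(g)=(x_1(g),\ldots,x_l(g))$ generate the image of $\langle g\rangle\cap H$ in $H/C$. Let $h(g)$ generate the image of $\langle g\rangle\cap C$ in $C/A$. The composition factors outside $H/C$ contribute at most $q^{O(\sqrt n)}$ to the part of $|g|$ made up of regular primes. So \eqref{eq:ki} and \eqref{eq:fill} give the following:
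\begin{equation}\label{eq:inside}
\text{if $|g|$ fills $\beta$, then all large indices in $I(\beta)\setminus E$ lie in $I(|x(g)|)$.}
\end{equation}

Let $t\ge2K^2$ be a sufficiently large absolute constant. A large index is contained in at most $4K$ blocks of length at most~$n$. Also, for a given $a\le n$, at most $4t^4$ numbers $a'\le n$ satisfy $(2a,2a')>n/t^2$. So, if the proposition fails, we can choose covered blocks $\beta_s=(a_s,\tau_s)$, $1\le s\le t$, with $(1-\delta)n<a_s\le n$, such that
$$I(\beta_s)\cap E=\varnothing,\qquad(2a_s,2a_{s'})\le n/t^2\quad(s\ne s').$$
Choose $g_s\in G$ whose order fills $\beta_s$ and divides $q^{a_s}-\tau_s$.

Let $i_s$ be the top index of $\beta_s$. Let $J_s$ be the set of those $i\in I(\beta_s)$ with $i\ge i_s/\sqrt{\log n}$ that lie in no other $I(\beta_{s'})$. The sets $J_s$ are disjoint, and $|J_s|\le\sqrt{\log n}$. Apply Lemma~\ref{l:mass} to $a_s$ if $\tau_s=1$, and to the odd part of $a_s$ if $\tau_s=-1$. This gives
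$$\mu(J_s)\ge c_0a_s-n/t\ge8\delta n.$$

For each $s$ and $j$, fix blocks of $S_j$ corresponding to $|x_j(g_s)|$ as in Lemma~\ref{l:tori}(i). Call them \emph{long} if their length exceeds $m_j/M$, and \emph{short} otherwise. The \emph{$s$-part} of such a block is the largest common divisor of its order and $q^{a_s}-\tau_s$ whose prime divisors all have indices in~$J_s$.

We claim that the following hold for all $s$, with a number of exceptions bounded independently of~$t$:
\begin{itemize}
\item[(a)] $\mu(J_s\cap I(|A|))\le\delta n$;
\item[(b)] the product of the $s$-parts of the long blocks, over all $j$, is at most $q^{\delta n}$;
\item[(c)] $J_s$ does not contain the index of the characteristic of any $S_j$.
\end{itemize}

To prove (a), choose a prime divisor of $|A|$ for each index in $I(|A|)\cap\bigcup_sJ_s$. The number $N$ of these primes is at most $t\sqrt{\log n}$, so $F(N)\le q^{\sqrt n/4}$. By Lemma~\ref{l:split}(ii), the product of those that divide no $u_j(u_j^2-1)$ lies in $\omega(G)$. The characteristic of $S_j$ and the odd part of $u_j^2-1$ lie in $\omega(G)$ as well. By Lemma~\ref{l:indices}(i),
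$$\sum_s\mu(J_s\cap I(|A|))\le(2l_0+1)n,$$
and so (a) fails for at most $(2l_0+1)K$ values of~$s$.

If (b) fails, then some block has $s$-part greater than $q^{\delta n/(l_0M)}$. For different $s$ these parts are coprime. So for each $j$, the number of such $s$ is bounded by Lemma~\ref{l:gcd} with $Q=q^{4n}$ and $k=4l_0MK$. Finally, (c) fails for at most $l_0$ values of~$s$. The claim is proved.

Let $b_j(s)$ be the total length of the long blocks fixed for $s$ and~$j$. As $t$ is large, the pigeonhole principle gives $s\ne s'$ satisfying (a)--(c) with $|b_j(s)-b_j(s')|\le m_j/M$ for all~$j$. We now combine parts of $g_s$ and $g_{s'}$ into a single element.

For each $j$, remove the short blocks for $s$ one by one, until either their total removed length reaches $3m_j/M$ or none is left. The removed length is at most $4m_j/M$. So the product of the orders of all removed blocks is at most
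\begin{equation}\label{eq:removed}
\prod_ju_j^{8m_j/M}\le q^{16l_0n/M}=q^{\delta n}.
\end{equation}

There is an element $z_j\in S_j$ whose order is divisible by all regular prime divisors of $|x_j(g_{s'})|$, and by all odd prime divisors of the orders of the remaining short blocks for~$s$. Indeed, if no short block remains, take $z_j=x_j(g_{s'})$. Otherwise the remaining short blocks and the long blocks for $s'$ have total length at most $m_j-2m_j/M\le m_j-2$. Regular primes divide only the orders of long blocks, so Lemma~\ref{l:tori}(ii) applies.

Let $d$ be the least common multiple of $|h(g_s)|,|z_1|,\ldots,|z_l|$. By Lemma~\ref{l:split}(i), $d\in\omega(G)\subseteq\omega(L)$. Cover $I(d)$ by blocks of $L$ of total length~$n$. Among them, consider those that contain a large index from $I(\beta_{s'})$; there are at most $2K$ of these. By \eqref{eq:inside}, they contain all large pieces of $\beta_{s'}$. So their total length is at least $a_{s'}-2\delta n\ge(1-3\delta)n$, by Lemma~\ref{l:indices}(ii) and~(iii). If one of them has length $b$, then $2b=ik$, where $i$ divides $2a_{s'}$ and $k<2K$. Hence $(2b,2a_s)\le2Kn/t^2$. It follows that
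$$\mu(J_s\cap I(d))\le3\delta n+4K^2n/t^2\le4\delta n.$$

Put $J=J_s\setminus(I(|A|)\cup I(d))$ and $D=(|g_s|,\prod_{i\in J}k_i)$. Then $\mu(J)\ge3\delta n$, and so $D\ge q^{3\delta n-o(n)}$ by \eqref{eq:ki} and \eqref{eq:fill}. On the other hand, $D$ is coprime to $|A|$ and to $|h(g_s)|$, so it divides $|G:H|\cdot|x(g_s)|$. It is also coprime to all the $u_j$ and to the orders of the remaining short blocks. By (b) and \eqref{eq:removed}, $D\le q^{2\delta n+o(n)}$. This contradiction proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Put $R=n/(m+1)$ and $K=R^\theta$, where $\theta\le1/20$ is a small absolute constant. We must show that $P(G,L)=O(1/R)$, so we may assume that $R$ is large. Then either $\log n\le K$, or $m+1>\sqrt n\ge(\log n)^{c_2}$. So, by Proposition~\ref{p:count}, at most $K^{c_3}(m+1)$ blocks of length in $(n/K,n]$ are covered, where $c_3$ does not depend on~$\theta$. Choose $\theta\le1/(2c_3+2)$.

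By \eqref{eq:model} and Lemma~\ref{l:full}, it suffices to show that the probability that all blocks of $w$ are covered is $O(1/R)$. If they are, then one of three cases occurs.

\emph{The blocks of length at most $n/K$ have total length at least $\delta n$.} By \eqref{eq:tail}, this has probability at most $\exp(2-\delta K)=O(1/R)$.

\emph{There are two covered blocks in $w$ of length greater than $n/K$.} The expected number of such pairs is at most $(K^{c_3+1}(m+1)/n)^2\le1/R$.

\emph{There is a covered block in $w$ of length greater than $(1-\delta)n$.} By Proposition~\ref{p:top}, this has probability $O((m+1)/n)$.

Theorem~\ref{t:main} is proved.

\begin{rem}
Let $w$ consist of one block, let $T=T_w$, and let $G$ be the image in $L$ of $T_0=T\cap[\widehat L,\widehat L]$. Then $G$ is cyclic. We have $|T|\ge q^{n-2}$, and only $O(nq^{n/2+1})$ elements of $T$ have a repeated eigenvalue. Each of the others has centralizer $T$ and at most $2n$ conjugates in~$T$. So for large $n$ the conjugates of $T_0$ contain at least $|\widehat L|/(8n)$ elements, and $P(G,L)\ge1/(8n)$.
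\end{rem}

\begin{rem}
By Zsigmondy's theorem, for large $n$ some prime divisor $r\ge n$ of $|L|$ divides the order of no block of length less than $n-1$. Let $e$ be the $r'$-part of the exponent of $L$, and let $\zeta$ be a primitive $r$th root of unity. Consider the Frobenius group $X=(\mathbb Z[\zeta]/e\mathbb Z[\zeta])\rtimes\langle\zeta\rangle$. All but a proportion $O(1/n)$ of the elements of $L$ have orders in $\omega(X)$. All but a proportion $1/r$ of the elements of $X$ have order $r\in\omega(L)$. Nevertheless, $X$ is soluble.
\end{rem}

\section{Proof of Theorem~\ref{t:close}}

We may assume that $\varepsilon<1$. Choose $\eta\in(0,\varepsilon/20)$ with $\log(1/(7\eta))>80/\varepsilon$. Then fix a sufficiently large $K$, and let $n$ grow. In this section, implied constants may depend on $\varepsilon$, $\eta$ and~$K$. Among the groups given by Proposition~\ref{p:structure}, keep only the classical groups in characteristic $p$, and rename them $S_1,\ldots,S_l$. Let $H/C=S_1\times\cdots\times S_l$ be the section given by part (v) of that proposition.

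Let $J(w)$ be the set of large indices contained in the blocks of~$w$. Call an outcome $(w,\xi)$ \emph{good} if $d(\xi)\in\omega(G)$ and the following hold:
\begin{itemize}
\item[(a)] $d(\xi)$ fills all blocks of $w$, and $J(w)\cap E'=\varnothing$;
\item[(b)] the lengths of any two blocks of $w$ longer than $n/(2K)$ have greatest common divisor at most $\sqrt n$;
\item[(c)] both $\mu(J(w))$ and the total weight of the large pieces of $w$ are at least $n-nK^{-0.99}$.
\end{itemize}

A given index lies in $J(w)$ with probability $O(1/n)$. So (a) fails with probability $o(1)$, by Lemma~\ref{l:full} and Proposition~\ref{p:cross}. The probability that (b) fails is $O(\sum_{d>\sqrt n}d^{-2})=o(1)$. Two large indices dividing a positive integer not exceeding $3n$ have a common divisor of size at least $n/(3K^2)$. So (b) implies:
\begin{equation}\label{eq:apart}
\parbox{0.82\textwidth}{no positive integer not exceeding $3n$ is divisible by large indices from two different blocks of $w$.}
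\end{equation}
The mass of an index $i$, and its weight as a piece, are at most~$2i$. So the indices that are not large have expected total mass and weight at most
$$\sum_{i\le n/K}2i\sum_{a\le n,\ i\mid2a}1/a,$$
which is at most an absolute constant times $n\log K/K$. By \eqref{eq:model} and Markov's inequality, an outcome is therefore good with probability at least $\varepsilon/4$.

For each good outcome, choose $g\in G$ of order $d(\xi)$. Let $x=(x_1,\ldots,x_l)$ generate the image of $\langle g\rangle\cap H$ in $H/C$. By (a) and Proposition~\ref{p:cross},
\begin{equation}\label{eq:most}
(|x|,k_i)\ge q^{\varphi(i)-O(n/\log n)}>1\quad\text{for all }i\in J(w).
\end{equation}
In particular, $l\ge1$. Let $\kappa_j$ be the least total length of blocks of $L$ which together contain $J(w)\cap I(|x_j|)$. Then $\kappa_j$ is at least the mass of this set. By \eqref{eq:apart} and Lemma~\ref{l:indices}(ii), it is also at least the total weight of the pieces of $w$ lying in this set.

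\begin{lemma}\label{l:one}
After renumbering the $S_j$, there is a set $\mathcal E$ of good outcomes, of probability at least $\varepsilon/8$, on which $\kappa_2+\cdots+\kappa_l\le\eta n$.
\end{lemma}

\begin{proof}
Let $n_j$ be the largest integer such that the good outcomes with $\kappa_j\ge n_j$ have probability at least $\varepsilon/(8l)$. Let $\mathcal E$ consist of the good outcomes with $\kappa_j\le n_j$ for all~$j$. Its probability is at least $\varepsilon/8$.

Take $l$ independent outcomes. With probability bounded away from zero, the $j$th one is good and has $\kappa_j\ge n_j$, for every~$j$. With probability $1-o(1)$, condition (b), and hence \eqref{eq:apart}, holds for all their blocks taken together. Fix outcomes with both properties, and form the element of $H/C$ whose $j$th component is the $x_j$ of the $j$th outcome. Its order lies in $\omega(L)$, so Lemma~\ref{l:indices}(i) gives $\sum n_j\le n$.

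For an outcome in $\mathcal E$, use \eqref{eq:most} to assign each large piece to some $j$ for which it lies in $I(|x_j|)$. The weight assigned to $j$ is at most $n_j$, and the total weight is at least $n-nK^{-0.99}$. Hence, for every $B\subseteq\{1,\ldots,l\}$, the weight assigned to $B$ is within $nK^{-0.99}$ of $\sum_{j\in B}n_j$. If all $n_j$ are less than $(1-\eta)n$, then one of these sums lies in $[\eta n/2,(1-\eta)n]$. This contradicts Lemma~\ref{l:sums}, applied with $\varepsilon/8$. So we may assume that $n_1\ge(1-\eta)n$.
\end{proof}

Write $S=S_1$, $q=p^f$ and $u_1=p^b$. For an outcome in $\mathcal E$, let $J$ be the set of indices in $J(w)$ that lie in no $I(|x_j|)$ with $j>1$. Then $\mu(J)\ge(1-2\eta)n$. By \eqref{eq:most}, $J\subseteq I(|x_1|)$ and $|x_1|\ge q^{\mu(J)-o(n)}$.

Each index lies in $J(w)$ with probability $O(1/n)$, so the number of large indices met by $S$ is at least a constant times~$n$. Hence $m_1$ tends to infinity with~$n$. Now Lemma~\ref{l:tori}(iv) gives
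\begin{equation}\label{eq:size}
(1-3\eta)fn\le bm_1\le(1+\eta)fn.
\end{equation}

Let $k\in\{m_1-2,m_1-3\}$. By Zsigmondy's theorem, the order of a block of $S$ of length $k$ has a prime divisor $r$ with $e(r,p)\in\{bk,2bk\}$. As $r$ divides $|L|$, the number $bk$ divides $2fa$ for some $a\le n$. By \eqref{eq:size}, $2fa<3bk$, so $bk\in\{fa,2fa\}$. Thus $f$ divides $bk$ for two consecutive values of $k$. Therefore $u_1=q^h$ for some integer $h$, and $(1-3\eta)n\le hm_1\le(1+\eta)n$.

It remains to prove that $h=1$ and that $S$ lies in the same family as~$L$. Suppose first that $h=1$, and let $k$ be the odd one of $m_1-2$ and $m_1-3$. If $L$ is linear and $S$ is not, then $S$ meets the index $2k$ and $L$ does not. If $L$ is unitary and $S$ is not, then $S$ meets the index $k$ and $L$ does not. So, if the theorem fails, one of two cases holds. In each case we declare some blocks $(a,\tau)$ of $L$ to be \emph{expensive}.
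\begin{itemize}
\item The number $h$ has a prime divisor $r$. A block is expensive if $r$ does not divide~$a$.
\item We have $h=1$, $L$ is symplectic or orthogonal, and $S$ is linear or unitary. A block is expensive if $a$ is even and $\tau=-1$.
\end{itemize}

Take a prime whose index is the top index of an expensive block $(a,\tau)$. If it divides the order of a block of $S$ of length $k$, then $hk\ge3a/2$. Indeed, in the first case $a$ divides $2hk$. So $ra$ divides $2hk$ if $r$ is odd, and $2a$ divides $hk$ if $r=2$. In the second case $2a$ divides~$k$.

For independent signs, the expected number of expensive blocks of $w$ longer than $7\eta n$ is at least $\frac15\log(1/(7\eta))$. By \eqref{eq:var} and the choice of $\eta$, the probability that there are none is less than $\varepsilon/8$. So some outcome in $\mathcal E$ has an expensive block $\beta_0$ of length $a>7\eta n$. Its top index lies in $J$, since a block containing it has length at least $a/2>\eta n$.

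Choose blocks of $S$ corresponding to $|x_1|$ as in Lemma~\ref{l:tori}(i). For $\beta\in w$, let $\sigma_\beta$ be $h$ times the total length of those chosen blocks whose orders have a prime divisor with index in $J\cap I(\beta)$. There are $O(1)$ such blocks, and by \eqref{eq:apart} none is counted for two different~$\beta$. By \eqref{eq:most}, $\sigma_\beta\ge\mu(J\cap I(\beta))-o(n)$. Moreover, $\sigma_{\beta_0}\ge3a/2\ge\mu(J\cap I(\beta_0))+a/2$. Therefore
$$(1+\eta)n\ge hm_1\ge\sum_\beta\sigma_\beta\ge(1-2\eta)n+7\eta n/2-o(n).$$
This contradiction completes the proof of Theorem~\ref{t:close}.

\begin{thebibliography}{99}

\bibitem{BKPS} L.~Babai, W.M.~Kantor, P.P.~P\'alfy, \'A.~Seress, Black-box recognition of finite simple groups of Lie type by statistics of element orders, J. Group Theory 5 (2002) 383--401.

\bibitem{BCZ} Y.~Bugeaud, P.~Corvaja, U.~Zannier, An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$, Math. Z. 243 (2003) 79--84.

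\bibitem{BG} A.A.~Buturlakin, M.A.~Grechkoseeva, The cyclic structure of maximal tori of the finite classical groups, Algebra Logic 46 (2007) 73--89.

\bibitem{CZ} P.~Corvaja, U.~Zannier, A lower bound for the height of a rational function at $S$-unit points, Monatsh. Math. 144 (2005) 203--224.

\bibitem{FT} W.~Feit, J.~Tits, Projective representations of minimum degree of group extensions, Canad. J. Math. 30 (1978) 1092--1102.

\bibitem{FG} J.~Fulman, R.~Guralnick, Derangements in finite classical groups for actions related to extension field and imprimitive subgroups and the solution of the Boston--Shalev conjecture, Trans. Amer. Math. Soc. 370 (2018) 4601--4622.

\bibitem{GSV} M.A.~Grechkoseeva, A.M.~Staroletov, A.V.~Vasil$'$ev, The problem of recognition of finite simple groups by element orders is solved, arXiv:2608.01754.

\bibitem{GV} M.A.~Grechkoseeva, A.V.~Vasil$'$ev, On the structure of finite groups isospectral to finite simple groups, J. Group Theory 18 (2015) 741--759.

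\bibitem{Hup} B.~Huppert, Endliche Gruppen I, Springer, Berlin, 1967.

\bibitem{KS} W.M.~Kantor, \'A.~Seress, Large element orders and the characteristic of Lie-type simple groups, J. Algebra 322 (2009) 802--832.

\bibitem{KL} P.B.~Kleidman, M.W.~Liebeck, On a theorem of Feit and Tits, Proc. Amer. Math. Soc. 107 (1989) 315--322.

\bibitem{LS} V.~Landazuri, G.M.~Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, J. Algebra 32 (1974) 418--443.

\bibitem{Leh} G.I.~Lehrer, Rational tori, semisimple orbits and the topology of hyperplane complements, Comment. Math. Helv. 67 (1992) 226--251.

\bibitem{LP} T.~\L uczak, L.~Pyber, On random generation of the symmetric group, Combin. Probab. Comput. 2 (1993) 505--512.

\bibitem{NP} A.C.~Niemeyer, C.E.~Praeger, Estimating proportions of elements in finite groups of Lie type, J. Algebra 324 (2010) 122--145.

\bibitem{Pon} C.~Pontreau, A Mordell--Lang plus Bogomolov type result for curves in $\mathbb G_m^2$, Monatsh. Math. 157 (2009) 267--281.

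\bibitem{Rem} G.~R\'emond, Sur les sous-vari\'et\'es des tores, Compositio Math. 134 (2002) 337--366.

\bibitem{Sha} A.~Shalev, A theorem on random matrices and some applications, J. Algebra 199 (1998) 124--141.

\bibitem{Sta} A.M.~Staroletov, On almost recognizability by spectrum of simple classical groups, Int. J. Group Theory 6 (4) (2017) 7--33.

\bibitem{Vas} A.V.~Vasil$'$ev, On finite groups isospectral to simple classical groups, J. Algebra 423 (2015) 318--374; arXiv:1405.4374.

\bibitem{Zh} J.~Zhang, Arithmetical conditions on element orders and group structure, Proc. Amer. Math. Soc. 123 (1995) 39--44.

\end{thebibliography}

\end{document}
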